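# Necessary and sufficient junction conditions for F(T) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matching problem of $F(T)$ gravity for continuous tetrads, without symmetry assumptions and on hypersurfaces of any causal character. A shell-free junction is of one of two types. In the first, $F'(T)$ is continuous and the junction conditions of general relativity hold. In the second, a shock, $F'(T)$ and the extrinsic geometry both jump, which is possible only on an explicit class of hypersurfaces. In both types the chord slope of $F$ between the two limiting values of $T$ must equal the harmonic mean of the two end slopes, and every pair of values with this property occurs in an exact solution. Continuity of $T$ is therefore necessary if and only if $F'^{-2}$ is strictly convex or strictly concave. We also determine exactly which $F$ force the conditions of general relativity. The quadratic model has no shocks, the cubic model with positive coupling has them, and the Born–Infeld model has them at every amplitude. The sufficient conditions of Velay-Vitow and DeBenedictis are shown always to imply the Darmois–Israel and Synge conditions, contrary to their conclusion.

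## 1 Introduction

Models of stars, of collapse and of voids in an expanding universe are assembled from solutions defined on separate regions. Junction conditions decide which assemblies are themselves solutions. In general relativity, and in the absence of a thin shell, the induced metric and the extrinsic curvature must be continuous [1, 2]. These Darmois–Israel conditions imply Synge's condition that the normal flux of energy-momentum is continuous [3]. Null and general hypersurfaces are treated in [4, 5]. Senovilla has recently covered general metric theories, leaving torsion aside [6]. Racskó has shown that, in variational field theories, the distributional and variational methods agree [7].

In $F(T)$ gravity the variable is a tetrad $h^a{}_\mu$ with determinant $h$, and the metric has signature $(+,-,-,-)$. The covariant version of the theory [8] also contains a flat spin connection. Its action depends only on the Lorentz-rotated tetrad for which that connection vanishes, and we use this tetrad throughout. Varying the flat connection is then a particular variation of the tetrad and gives nothing new (compare [9]). The torsion, its trace, the superpotential and the torsion scalar are

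$$T^a{}_{\mu\nu}=\partial_\mu h^a{}_\nu-\partial_\nu h^a{}_\mu,\qquad V_\beta=T^\alpha{}_{\beta\alpha},$$

$$S^{\alpha\beta\gamma}=\tfrac12\big(T^{\alpha\beta\gamma}+T^{\gamma\beta\alpha}-T^{\beta\gamma\alpha}\big)+g^{\alpha\beta}V^\gamma-g^{\alpha\gamma}V^\beta,\qquad T=\tfrac12S^{\alpha\beta\gamma}T_{\alpha\beta\gamma}. \tag{1.1}$$

Thus $T$ is a quadratic form in the torsion, with gradient $S$. The action is $I=\int\big(F(T)/2\kappa+\mathcal L_m\big)h\,d^4x$. We assume that $F$ is smooth on an open interval $\mathcal J$ containing the values of $T$, and that

$$\phi:=F'(T)>0,$$

so that the effective gravitational coupling is positive. The matter is minimally coupled and has a symmetric stress-energy tensor $\mathcal T^{\mu\nu}$. Varying the tetrad gives

$$\delta(hF)=2h\phi S_a{}^{\mu\nu}\partial_\mu\delta h^a{}_\nu+2h\,t_a{}^\nu\delta h^a{}_\nu,\qquad t_a{}^\nu:=\tfrac12Fh_a{}^\nu-\phi S_b{}^{\nu\lambda}T^b{}_{a\lambda}, \tag{1.2}$$

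and hence the field equations

$$-\partial_\mu\big(h\phi S_a{}^{\mu\nu}\big)+h\,t_a{}^\nu=\kappa h\,\mathcal T_a{}^\nu . \tag{1.3}$$

For $F=T$ these are Einstein's equations.

The first study of junctions in this theory is by de la Cruz-Dombriz, Dunsby and Sáez-Gómez [10]. They required a continuous induced tetrad and continuity of $F'K_{ij}$, where $K_{ij}$ is the extrinsic curvature. Velay-Vitow and DeBenedictis [11] computed the surface term of the action and gave the sufficient conditions that $T$ and $S_a{}^{\mu\nu}n_\mu$ be continuous. They showed that these imply the Darmois–Israel and Synge conditions in three symmetric cases, and concluded that the implication fails in general. Fiorini and Onetto [12] used remnant Lorentz symmetries to match tetrads in a $C^1$ manner. Characteristics and non-unique evolution were studied in [13].

These works do not determine which jumps the theory permits. We do so in Theorem 1, which also corrects the condition of [10] and the general conclusion of [11]. Theorem 2 identifies the functions $F$ for which the conditions of [11] are necessary, and those for which the conditions of general relativity are necessary. Proposition 3 supplies the exact solutions that make these statements sharp.

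## 2 Variational junction conditions

A one-dimensional model shows the mechanism. At a corner, an extremal of $\int L(x,x')\,dy$ obeys two Weierstrass–Erdmann conditions [14]. Continuity of $\partial L/\partial x'$ comes from varying $x$, and continuity of $L-x'\partial L/\partial x'$ comes from displacing the corner.

Take $L=F(T)$ with $T=T_0+x'^2$, and write $[X]=X_+-X_-$ for a jump. The first condition says that $C=\phi^2x'^2$ does not jump, so $[T]=C[\phi^{-2}]$. The second says that $[F]=2C[\phi^{-1}]$. Eliminating $C$ gives $D(T_-,T_+)=0$, where

$$D(T_-,T_+):=F(T_+)-F(T_-)-\frac{2\phi_+\phi_-}{\phi_++\phi_-}\,(T_+-T_-). \tag{2.1}$$

This quantity is analogous to the driving traction on a phase boundary in elasticity [15]. We shall find that the same function governs the full gravitational problem.

### 2.1 Junction conditions for F(T) gravity

Let the junction be $\Sigma=\{y=0\}$ in coordinates $(x^i,y)$, and put $n=dy$. No restriction is placed on $n^2=n_\mu n^\mu$. As in [10, 11], the tetrad is continuous across $\Sigma$. It is smooth up to $\Sigma$ from each side, and it solves (1.3) on each side.

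Derivatives along $\Sigma$ cannot jump, so $[\partial_\mu h^a{}_\nu]=n_\mu b^a{}_\nu$ for some $b$. Therefore

$$[T_{\alpha\beta\gamma}]=n_\beta b_{\alpha\gamma}-n_\gamma b_{\alpha\beta},\qquad [\partial_\mu g_{\alpha\gamma}]=n_\mu c_{\alpha\gamma},\qquad c_{\alpha\gamma}:=b_{\alpha\gamma}+b_{\gamma\alpha}. \tag{2.2}$$

Define

$$p^{\alpha\gamma}:=S^{\alpha\beta\gamma}n_\beta ,$$

which satisfies $p^{\alpha\gamma}n_\gamma=0$. Allow the matter to contain a shell $s^{\alpha\gamma}\delta(y)$, with $s$ symmetric. Integrating (1.2) by parts on both sides leaves the surface term found in [11]. It vanishes for all variations exactly when

$$[\phi\,p^{\alpha\gamma}]=-\kappa s^{\alpha\gamma}. \tag{2.3}$$

This is also the condition for (1.3) to hold as an equation between distributions.

Suppose now that $s=0$. Stationarity under displacements of the matter relative to the tetrad is the conservation law $\int h\,\mathcal T^{\mu\nu}\nabla_\mu\xi_\nu\,d^4x=0$, for all compactly supported $\xi$. Its surface part is Synge's condition

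$$[\mathcal T^{\alpha\gamma}]n_\gamma=0. \tag{2.4}$$

This is the second corner condition, and it holds trivially in vacuum. We call a junction **proper** if it satisfies (2.3) with $s=0$ and (2.4).

The analysis rests on three identities.

**The jump of $p$.** From (1.1),

$$p^{\alpha\gamma}=\tfrac12n_\beta\big(T^{\alpha\beta\gamma}+T^{\gamma\beta\alpha}-T^{\beta\gamma\alpha}\big)+n^\alpha V^\gamma-g^{\alpha\gamma}n_\beta V^\beta . \tag{2.5}$$

By (2.2), the terms in this expression jump by

$$n_\beta[T^{\alpha\beta\gamma}]=n^2b^{\alpha\gamma}-n^\gamma b^{\alpha\beta}n_\beta,\qquad n_\beta[T^{\beta\gamma\alpha}]=n^\gamma n_\beta b^{\beta\alpha}-n^\alpha n_\beta b^{\beta\gamma},\qquad [V^\gamma]=n^\gamma b^\beta{}_\beta-n_\beta b^{\beta\gamma}.$$

In the sum the antisymmetric part of $b$ cancels. With $c^\alpha=c^{\alpha\beta}n_\beta$ and $c_{nn}=c^\alpha n_\alpha$, we obtain

$$[p^{\alpha\gamma}]=\mathcal E^{\alpha\gamma}(c):=\tfrac12\Big(n^2c^{\alpha\gamma}-n^\alpha c^\gamma-n^\gamma c^\alpha+n^\alpha n^\gamma\operatorname{tr}c+g^{\alpha\gamma}(c_{nn}-n^2\operatorname{tr}c)\Big). \tag{2.6}$$

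The tensor $-\mathcal E(c)$ is the coefficient of $\delta(y)$ in the Einstein tensor [4, 5]. Hence **$\mathcal E(c)=0$ is the shell-free junction condition of general relativity.**

The tensor $\mathcal E(c)$ is symmetric. Writing a dot for full contraction, we also have $c'\cdot\mathcal E(c)=c\cdot\mathcal E(c')$.

**The jump of $T$.** Since $T$ is quadratic, $[T]=\frac12(S_++S_-)^{\alpha\beta\gamma}[T_{\alpha\beta\gamma}]$. This gives

$$[T]=(p_++p_-)\cdot b. \tag{2.7}$$

**The jump of the matter flux.** Suppose that $[\phi p]=0$ along $\Sigma$. Because $S_a{}^{yy}=0$, the $\nu=y$ component of (1.3) is

$$\kappa h\,\mathcal T_a{}^y=\partial_i\big(h\phi\,p_a{}^i\big)+h\,t_a{}^y .$$

The first term on the right is a tangential derivative of a quantity that does not jump. For the second, (2.2) and $p^{\alpha\gamma}n_\gamma=0$ give

$$[t_a{}^\nu]n_\nu=\big(\tfrac12[F]-\phi p\cdot b\big)n_a .$$

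By (2.7), $[T]=(\phi_+^{-1}+\phi_-^{-1})\,\phi p\cdot b$. Hence

$$2\kappa[\mathcal T_a{}^\nu]n_\nu=2[t_a{}^\nu]n_\nu=D(T_-,T_+)\,n_a . \tag{2.8}$$

Two definitions are needed to state the result. By (2.6), the antisymmetric part

$$W^{\alpha\gamma}:=p^{[\alpha\gamma]}$$

is the same on both sides. We call a point of $\Sigma$ **special** if $p$ lies in the range of $\mathcal E$ there. This too is independent of the side, and it implies $W=0$.

On the range of $\mathcal E$ define the quadratic form $Q$ by $Q(\mathcal E(c'))=\frac12c'\cdot\mathcal E(c')$. It is well defined because $\mathcal E$ is self-adjoint. At a special point $p_\pm$ are symmetric, so

$$Q(p_+)-Q(p_-)=\tfrac12(p_++p_-)\cdot c=[T].$$

It follows that

$$T_\Sigma:=T-Q(p) \tag{2.9}$$

has the same value on both sides.

**Theorem 1.** *Let $\Sigma$ have arbitrary causal character.*

*(a) Condition (2.3) implies $[\phi]W=0$. At points where $W\neq0$ it is equivalent to*

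$$[\phi]=0,\qquad \phi\,\mathcal E(c)=-\kappa s .$$

*(b) A junction is proper if and only if, at each point of $\Sigma$, we have $D(T_-,T_+)=0$ and one of the following holds.*

- ***Darmois type:*** *$\phi_+=\phi_-$ and $\mathcal E(c)=0$.*
- ***Shock:*** *$\phi_+\ne\phi_-$, the point is special, and $\mathcal E(c)=(\phi_-/\phi_+-1)\,p_-$.*

*(c) In a shock, $\mathcal E(c)\ne0$ and*

$$T_\pm=T_\Sigma+\frac{C}{\phi_\pm^2},\qquad C=\frac{[T]}{[\phi^{-2}]}. \tag{2.10}$$

*Conversely, take data on the minus side of a special point. Let $T_+$ satisfy $F'(T_+)\neq\phi_-$, $D(T_-,T_+)=0$ and (2.10). Then every $b$ with $\mathcal E(c)=(\phi_-/\phi_+-1)p_-$ produces this value of $T_+$ and satisfies the shock conditions. Such $b$ exist, and their antisymmetric part is arbitrary.*

*Proof.* (a) The antisymmetric part of (2.3) is $[\phi]W=0$. If $[\phi]=0$, then $[\phi p]=\phi\,\mathcal E(c)$ by (2.6).

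(b) By (2.6), the equation $[\phi p]=0$ is equivalent to $\mathcal E(c)=(\phi_-/\phi_+-1)p_-$. If the factor on the right is nonzero, the point is special. Given $[\phi p]=0$, identity (2.8) shows that (2.4) is equivalent to $D=0$.

(c) The number $C=Q(\phi p)$ is the same on both sides, so (2.9) gives (2.10). Since $\phi_+\ne\phi_-$ forces $[T]\neq0$, we have $C\ne0$. Thus $p_-\ne0$ and $\mathcal E(c)\ne0$.

For the converse, a suitable $c$ exists because the point is special. Then $p_+=(\phi_-/\phi_+)p_-$. By (2.9), the torsion scalar on the plus side is $T_\Sigma+(\phi_-/\phi_+)^2Q(p_-)$, which equals $T_+$ by (2.10). ∎

Some consequences are immediate.

- For $F=T$, condition (2.3) is exactly the Barrabès–Israel equation. The teleparallel equivalent of general relativity therefore has the usual junction conditions.
- For any $F$, a shell on a hypersurface with $W\neq0$ obeys the same equation with coupling $\kappa/\phi$. No shell can support a jump of $\phi$ there.
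- The conditions $[T]=0$ and $[p]=0$ of [11] **always** imply $\mathcal E(c)=0$, by (2.6). They always imply Synge's condition, by (2.8).

The contrary conclusion in [11] came from counting the derivatives of the metric functions on a surface $r=R(t)$ as independent. In fact $[X_{,t}]=-\dot R\,[X_{,r}]$ for every continuous $X$.

### 2.2 Explicit form of the conditions

**Timelike and spacelike junctions.** Normalize $n^2=\epsilon=\pm1$. Let $\gamma_{ij}$ be the induced metric and $K_{ij}=\nabla_in_j$ the Levi-Civita extrinsic curvature. An index $n$ denotes contraction with $n^\mu$.

From (2.2), $[K_{ij}]=\frac12\epsilon c_{ij}$. The map $\mathcal E$ annihilates all tensors $n_{(\alpha}\xi_{\gamma)}$, so only the tangential part of $c$ enters (2.6). We find

$$\mathcal E^{ij}(c)=[K^{ij}-\gamma^{ij}K].$$

Thus $\mathcal E(c)=0$ means $[K_{ij}]=0$, and the range of $\mathcal E$ consists of all symmetric tangential tensors.

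Let $k_{ij}:=h^a{}_j\,\partial_in_a$ be the extrinsic curvature of the Weitzenböck connection. It does not jump, and $k_{ij}-k_{ji}=-T_{nij}$. Cartan's formula $\mathcal L_nh^a=\iota_ndh^a+dn^a$, together with $2K_{ij}=(\mathcal L_ng)_{ij}$, gives

$$\pi_{ij}:=\tfrac12(T_{inj}+T_{jni})=K_{ij}-k_{(ij)} .$$

Put $\pi=\gamma^{ij}\pi_{ij}$ and $v_j=\gamma^{kl}T_{kjl}$. Projecting (2.5), we obtain

$$p_{ij}=\pi_{ij}-\gamma_{ij}\pi+\tfrac12T_{nij},\qquad p_{nj}=\epsilon v_j,\qquad p_{\alpha n}=0. \tag{2.11}$$

A point is therefore special exactly when

$$T_{nij}=0,\qquad v_j=0. \tag{2.12}$$

These six conditions involve only the pull-back of the tetrad to $\Sigma$. The same torsion components appear in the primary Lorentz constraints of the Hamiltonian theory [16, 17].

At a special point,

$$Q=\epsilon(\pi_{ij}\pi^{ij}-\pi^2),\qquad T_\Sigma=\tfrac14T_{ijk}T^{ijk}+\tfrac12T_{ijk}T^{kji}. \tag{2.13}$$

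The first formula is the definition of $Q$. For the second, delete the components $T_{\alpha nj}$ from the torsion. This is a change of the algebraic form (2.2), so it preserves $T-Q(p)$. By (2.11) and (2.12) it sets $p=0$, and only the trace-free $T_{ijk}$ remains.

Altogether, on a non-null hypersurface, (2.3) with $s=0$ reads

$$\big[\phi\,(K_{ij}-k_{(ij)})\big]=0,\qquad [\phi]\,T_{nij}=0,\qquad[\phi]\,v_j=0. \tag{2.14}$$

The condition $[\phi K_{ij}]=0$ of [10] agrees with the first of these only when $[\phi]k_{(ij)}=0$. It also omits the other two.

**Null junctions.** Choose a null vector $\ell$ with $\ell\cdot n=1$, and write $g^{\alpha\gamma}=n^\alpha\ell^\gamma+\ell^\alpha n^\gamma+q^{\alpha\gamma}$, where $q$ is the metric of the two-dimensional screen. With $c_\perp^\alpha=q^{\alpha\beta}c_\beta$, equation (2.6) becomes

$$2\mathcal E^{\alpha\gamma}(c)=(q\cdot c)\,n^\alpha n^\gamma-n^\alpha c_\perp^\gamma-c_\perp^\alpha n^\gamma+c_{nn}q^{\alpha\gamma}.$$

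A null point is therefore special exactly when $W=0$ and the screen part of $p$ is pure trace. These are eight conditions. The trace-free screen part of $c$ does not enter $\mathcal E$. It describes an impulsive wave, and in a junction of Darmois type it is restricted only through (2.7).

### 2.3 Which theories force the conditions of general relativity

The answer depends on the single function

$$u(T):=F'(T)^{-2}.$$

**Theorem 2.**

*(a) Every proper junction has $[T]=0$ if and only if $u$ is strictly convex or strictly concave on $\mathcal J$. In that case a junction is proper if and only if $[T]=0$ and $\mathcal E(c)=0$.*

*(b) Every proper junction satisfies the general relativistic condition $\mathcal E(c)=0$ if and only if $u$ is convex or concave on $\mathcal J$ and is constant on each interval on which it is affine.*

*(c) $D$ vanishes identically if and only if $u$ is affine. This means that $F$ is affine or has the Born–Infeld form $F_0+F_1\sqrt{|T-T_0|}$.*

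*Proof.* By Theorem 1 and Proposition 3(i) below, a pair of distinct values occurs in a proper junction if and only if it is a zero of $D$. By Theorem 1, the junction violates $\mathcal E(c)=0$ if and only if $u$ differs at the two values.

For $T_1<T_2$, let $\bar u$ be the affine function that agrees with $u$ at $T_1$ and $T_2$. Since

$$\int_{T_1}^{T_2}\bar u^{-1/2}dT=\frac{2(T_2-T_1)}{\sqrt{u(T_1)}+\sqrt{u(T_2)}},$$

we have

$$D(T_1,T_2)=\int_{T_1}^{T_2}\big(u^{-1/2}-\bar u^{-1/2}\big)\,dT. \tag{2.15}$$

If $u$ is convex, then $D\ge0$, with equality only when $u$ is affine on $[T_1,T_2]$. The concave case has the opposite sign. This proves the "if" parts of (a), (b) and (c). The last sentence of (a) then follows from Theorem 1(b).

Next suppose that $D\geq0$ for all $T_1<T_2$. If $u$ exceeded one of its chords $\bar u$ somewhere, then $\bar u$ would also be the chord over a component of $\{u>\bar u\}$. On that component (2.15) would be negative. Hence $u$ is convex. Likewise, $D\le0$ implies that $u$ is concave. This proves (c).

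If $D$ has no zero on the connected set $\{T_1<T_2\}$, it has a fixed sign. Then $u$ is convex or concave, and it is affine on no interval. This proves (a).

It remains to prove the "only if" part of (b). Assume that $D$ vanishes only at pairs with $u(T_1)=u(T_2)$. By (2.15), $u$ is then constant wherever it is affine.

On each component of $\{u'\ne0\}$ the function $u$ is injective, so $D$ has no zeros there. By the argument for (a), $u'$ is strictly monotone on the component. It can therefore tend to zero at no more than one end, and the other end must be an end of $\mathcal J$. Consequently there are at most two components, $\mathcal J_1$ on the left and $\mathcal J_2$ on the right, and $u$ is constant elsewhere.

It follows that $u'$ is monotone on $\mathcal J$, unless both components are present and $u'$ has the same sign on them. In that remaining case $u$ is monotone, strictly convex on one component and strictly concave on the other. So $D$ has opposite signs on a pair in $\mathcal J_1$ and a pair in $\mathcal J_2$. Join these pairs by first increasing $T_2$ and then increasing $T_1$. Along this path $u(T_1)\ne u(T_2)$, yet $D$ must vanish somewhere. This is a contradiction. ∎

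The criterion is easy to apply, since $u''=2(3F''^2-F'F''')/F'^4$.

- For $F=T+\alpha T^2$ with $\alpha\ne0$, we have $u''>0$. Explicitly, $D=2\alpha^2[T]^3/(\phi_++\phi_-)$. The proper junctions are exactly those of general relativity on which $T$ is also continuous.
- For $F=T+\alpha(-T)^\beta$ on $T<0$, with $\alpha\neq0$ and $\beta\ne0,1$, the function $u''$ is a nowhere vanishing multiple of $(2\beta-1)F'-3(\beta-1)$. Shocks exist exactly when this expression vanishes somewhere in $\mathcal J$.
- The Born–Infeld model $F=\lambda\big(\sqrt{1+2T/\lambda}-1\big)$ of Ferraro and Fiorini [18] has $u=1+2T/\lambda$. It admits shocks between any two values of $T$. By (2.10), all of them lie where $T_\Sigma=-\lambda/2$. Square-root Lagrangians are known to be exceptional for wave propagation in electrodynamics and scalar field theory as well [19, 20].

### 2.4 Particular geometries

#### 2.4.1 CASE I: Homogeneous junctions

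**Proposition 3.** *Let $T_-\neq T_+$ lie in $\mathcal J$, with $D(T_-,T_+)=0$.*

*(i) There is a proper junction with these limiting values. If $\phi_+\ne\phi_-$, it can be chosen timelike or spacelike.*

*(ii) Suppose that $\phi_+=\phi_-$, or that the chord of $u$ over the pair is tangent to $u$ at neither end. Then the only source needed is a cosmological constant, with the same value on both sides.*

*(iii) If $F$ is real analytic and $u$ is neither convex nor concave, there is a pair as in (ii) with $\phi_+\ne\phi_-$.*

*Proof. Equal slopes.* Start from the de Sitter tetrad $(dt,\,e^{Ht}dx^1,\,e^{Ht}dx^2,\,e^{Ht}dx^3)$ with $H\ne0$. Boost its first two legs with rapidity $\chi(t,x^1)$. Referred to the unboosted frame, the torsion is

$$T^0{}_{01}=\partial_t\chi,\qquad T^1{}_{01}=H-e^{-Ht}\partial_1\chi,\qquad T^2{}_{02}=T^3{}_{03}=H.$$

Applying (2.9) and (2.13) to the slices of constant $t$ gives $T=-6H^2+4He^{-Ht}\partial_1\chi$. Choose

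$$\chi=\frac{T_\pm+6H^2}{4H}\,e^{Ht}x^1\qquad\text{for }\pm x^1>0 .$$

The tetrad is continuous, the metric is smooth, and $T=T_\pm$ on the two sides. For constant $T$, equation (1.3) reduces to

$$\phi\,G_{\mu\nu}+\tfrac12(F-\phi T)g_{\mu\nu}=\kappa\mathcal T_{\mu\nu}.$$

Here $G_{\mu\nu}=3H^2g_{\mu\nu}$, and $D=0$ says that $[F-\phi T]=0$. The source is thus a single cosmological constant, and the junction is of Darmois type.

*Unequal slopes.* Let $e^i$ be invariant forms on a three-dimensional unimodular Lie group, with $de^1=\lambda_1e^2\wedge e^3$ and cyclic permutations. All real triples $\lambda_i$ occur [21]. Take the orthonormal tetrad $\big(dy,\,a_i(y)e^i\big)$, with $dy$ timelike or spacelike.

Put $H_i=a_i'/a_i$, and let $N_1,N_2,N_3$ be the frame components $T_{123},T_{231},T_{312}$. Each $N_i$ is a nonzero multiple of $\lambda_i$. Conditions (2.12) hold, and $\pi^i{}_j=\epsilon\operatorname{diag}(H_i)$. By (2.13),

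$$T_\Sigma=\epsilon\Big(\sum_{i<j}N_iN_j-\tfrac12\sum_iN_i^2\Big),\qquad Q=-2\epsilon\sum_{i<j}H_iH_j. \tag{2.16}$$

Both quadratic forms are indefinite, so each takes every real value.

With $C=[T]/[\phi^{-2}]$, choose $N_i(0)$ so that $T_\Sigma=T_--C/\phi_-^2$. Choose numbers $w_i$ with $-2\epsilon\sum_{i<j}w_iw_j=C$. On each side take smooth functions $a_i$ with $a_i(0)=1$ and $H_i(0\pm)=w_i/\phi_\pm$. Then $T$ has the limits $T_\pm$, and $[\phi p]=0$.

Reversing the signs of two of the $e^i$ preserves the structure equations and is a constant Lorentz transformation. The tensor $\mathcal T$ defined by (1.3) is therefore diagonal, and in particular symmetric. It is conserved on each side by diffeomorphism invariance, and it satisfies (2.4) by (2.8). This proves (i).

For (ii), the diagonal equations are (no sum on $i$)

$$\kappa\mathcal T^y{}_y=\tfrac12F-\phi Q,\qquad \kappa\mathcal T^i{}_i=-\epsilon\frac{d}{dy}\big(\phi\,(MH)_i\big)+R_i(a,H).$$

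Here $(MH)_i=H_i-\sum_jH_j$, so $\det M=-2$, and $R_i$ contains no derivative of $H$. Since $Q=\epsilon H\cdot MH$, the Jacobian determinant of the map $H\mapsto\phi MH$ is

$$-2\phi^2(\phi+2QF'').$$

At $y=0\pm$ this equals $-2\phi_\pm^3\big(1-Cu'(T_\pm)\big)$. The chord slope of $u$ is $1/C$, so the determinant is nonzero by hypothesis.

Let $\rho_0$ be the common value of $\mathcal T^y{}_y$ at $y=0$. The three equations $\mathcal T^i{}_i=\rho_0$ form a regular system of ordinary differential equations on each side, and so have a local solution with the chosen data. Conservation then gives

$$(\mathcal T^y{}_y)'+\sum_iH_i\,(\mathcal T^y{}_y-\rho_0)=0 .$$

Hence $\mathcal T_{\mu\nu}=\rho_0g_{\mu\nu}$, which proves (ii).

For (iii), $u''$ takes both signs, so by (2.15) $D$ takes both signs on $\{T_1<T_2\}$. Its zero set is an analytic set that separates this planar region. It therefore contains a nonconstant analytic arc $(T_1(\tau),T_2(\tau))$. Let $m(\tau)$ be the chord slope of $u$, and put $\phi_j=F'(T_j)$. By analyticity, it suffices to show that none of $m$, $u'(T_1)-m$ and $u'(T_2)-m$ vanishes identically on the arc.

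If $m\equiv0$, then $\phi_1=\phi_2$ and $F(T_2)-F(T_1)=\phi_1(T_2-T_1)$. Differentiating gives $\dot\phi_1=0$. Then $F'$ is constant on an interval, so $u$ is constant, a contradiction.

Where $m\ne0$, differentiation of (2.1) gives

$$\frac{\partial D}{\partial T_j}=\phi_j\,\frac{\phi_2-\phi_1}{\phi_1+\phi_2}\Big(1-\frac{u'(T_j)}m\Big),\qquad j=1,2 .$$

Suppose that $u'(T_2)\equiv m$. Since $D=0$ along the arc, either $\dot T_1\equiv0$ or $u'(T_1)\equiv m$. In both cases

$$\dot m\,(T_2-T_1)=(u'(T_2)-m)\dot T_2-(u'(T_1)-m)\dot T_1=0 .$$

So $u'$ is constant on an interval, and $u$ is affine. This is again a contradiction. The case $u'(T_1)\equiv m$ is symmetric. ∎

#### 2.4.2 CASE II: Static spherical symmetry

Let $z$ be proper radial distance and $\hat x^i$ the unit radial vector. Take

$$h^0=A(z)\,dt,\qquad h^i=\hat x^i\,dz+r(z)\,d\hat x^i .$$

This is the static tetrad of [11] in the gauge with vanishing spin connection. Its pull-back to a surface of constant $z$ is closed, so that surface is special and has $T_\Sigma=0$. With $n=dz$ we have

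$$\pi^t{}_t=-\frac{A'}A,\qquad \pi^\theta{}_\theta=\pi^\varphi{}_\varphi=-\frac{r'-1}r,\qquad T=2\,\frac{r'-1}{r}\Big(\frac{2A'}A+\frac{r'-1}r\Big).$$

For a shell with surface density $\sigma$ and pressure $P$, condition (2.3) becomes

$$\kappa\sigma=-\frac2r\big[\phi\,(r'-1)\big],\qquad \kappa P=\Big[\phi\Big(\frac{A'}A+\frac{r'-1}r\Big)\Big].$$

Without a shell this requires $[\phi(r'-1)]=0$, whereas [10] requires $[\phi r']=0$. The two are incompatible whenever $[\phi]\neq0$.

Such junctions exist. For $F=\sqrt T$ on $T>0$, multiply $A'$ and $r'-1$ by a common positive factor across $\Sigma$. Then $[\phi p]=0$ and $D=0$, and $\mathcal T$ is diagonal by reflection and time-reversal symmetry. The function $1/r'$ jumps in this example, so such junctions are missed if one imposes continuity of the tetrad in the areal coordinate $r$.

#### 2.4.3 CASE III: FLRW cosmology

Consider the flat tetrad $(dt,\,a\,dx^i)$, with $U=dt$ and Hubble rate $H$. Then $T=-6H^2$ and $S^{\alpha\beta\gamma}=-2H(U^\beta g^{\alpha\gamma}-U^\gamma g^{\alpha\beta})$, so

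$$W^{\alpha\gamma}=2H\,n^{[\alpha}U^{\gamma]}.$$

Where $H\neq0$, this is nonzero on every timelike or null hypersurface. By Theorem 1(a), the value of $F'$ on the other side must then be $F'(-6H^2)$, with or without a shell.

Suppose that $F'$ is constant on no interval and that $H$ varies along a connected such $\Sigma$. Then this tetrad cannot be joined to any region of constant $T$. In particular, it gives no Einstein–Straus or Oppenheimer–Snyder model with a constant-$T$ Schwarzschild–de Sitter region.

Slices of constant cosmic time, on the other hand, can carry shocks. Let

$$F=T+\alpha T^3,\qquad \alpha>0,\qquad T_*=(3\alpha)^{-1/2}.$$

For $T_-=0$ and $T_+=T_*$ we have $\phi_-=1$, $\phi_+=2$ and $[F]=\frac43T_*$. Hence $D=0$ and $C=-\frac43T_*$.

The closed FLRW universe is the isotropic case of (2.16), with $T_\Sigma=6/a^2$ and $Q=-6H^2$. The shock data are

$$a^2=\frac9{2T_*},\qquad H_-=\frac1a,\qquad H_+=\frac1{2a},\qquad \kappa\rho_-=\kappa\rho_+=\frac6{a^2}.$$

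The factors $1-Cu'(T_\pm)$ equal $1$ on the minus side and $\frac13$ on the plus side. The pressure-free equations $\mathcal T^i{}_i=0$ therefore have local solutions on both sides, and these are isotropic by uniqueness.

The result is an exact dust universe whose expansion rate drops abruptly by half. Its density is positive and continuous, and it contains no shell. The minus side also has a smooth continuation, so both corner conditions together do not determine the evolution in this model.

#### 2.4.4 More general cases

Neither a smooth interface nor piecewise smoothness is needed for the necessary conditions. Assume the following:

- The tetrad is Lipschitz and nondegenerate, and its torsion is locally of bounded variation.
- $T$ stays in a compact subinterval of $\mathcal J$, and $\mathcal T$ is bounded.
- Equation (1.3) and the conservation law hold as distributions.

We use standard facts about a field $X$ of bounded variation [22, Chapter 3]. Its jump set is countably rectifiable. At almost every point of that set, with respect to three-dimensional Hausdorff measure, $X$ has one-sided limits and there is a conormal $n$. The jump part of $\partial_\mu X$ has density $n_\mu[X]$. Smooth functions of bounded fields of this class are again of bounded variation. Consequently, a vector field of this class whose divergence is a bounded function has $[X^\mu]n_\mu=0$ almost everywhere on the jump set.

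We apply this three times.

1. The identity $dT^a=0$ gives $n\wedge[T^a]=0$. Hence the jump of the torsion has the form (2.2).
2. Equation (1.3) shows that $h\phi S_a{}^{\mu\nu}$ has bounded divergence. Hence $[\phi p]=0$.
3. By the antisymmetry of $S$, equation (1.3) gives $\partial_\nu(ht_a{}^\nu)=\kappa\,\partial_\nu(h\mathcal T_a{}^\nu)$. The right side is bounded by the conservation law. Hence $[t_a{}^\nu]n_\nu=0$, and $D=0$ by the second equality in (2.8).

Everything else in the proof of Theorem 1(b) is algebraic, so its alternative holds at almost every jump point. In particular, if $F'^{-2}$ is strictly convex or strictly concave, the jump set of $T$ has three-dimensional measure zero for every such weak solution.

## 3 Concluding remarks

For continuous tetrads and $F'>0$, Theorem 1 gives necessary and sufficient junction conditions for $F(T)$ gravity on every type of hypersurface. A shell-free junction can depart from the conditions of general relativity only by being a shock. A shock requires a special hypersurface and a zero of the function $D$. Whether the theory has such zeros is decided by the convexity of $F'^{-2}$. When that function is strictly convex or strictly concave, as in the quadratic model, the conditions of [11] are necessary as well as sufficient. They then amount to the conditions of general relativity together with $[T]=0$.

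Some questions remain open. We have not treated tetrads that jump by a Lorentz transformation, or points where $F'=0$. Null shocks are classified, but we have constructed examples only on timelike and spacelike hypersurfaces. For pairs that fail the hypothesis of Proposition 3(ii), including all Born–Infeld pairs, our examples use an anisotropic source defined by the field equations. The constructed shocks are local solutions, and we make no claim about their stability.
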